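\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand\B{\mathbf{B}}
\newcommand\Sym{\mathbf{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Mod{\operatorname{Mod}}

\begin{document}
\title{On braid groups on complexes and embeddings into a given surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the braid groups on a finite simplicial complex $X$, together with their induced permutations, determine which surfaces contain $X$. For every compact surface $\Sigma$ and every $n$ above a threshold depending only on $\Sigma$, the complex $X$ embeds into $\Sigma$ if and only if the induced permutation $\B_n(X)\to\Sym_n$ lifts to $\B_n(\Sigma)$. No complex and no surface is excluded.

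We also estimate how many strands are needed. For a graph, a number linear in the first Betti number suffices for all surfaces at once, and this order is optimal. The threshold of a surface is at most almost quadratic in its genus, and it is at least linear when the surface is orientable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Braids make sense on any connected space $X$. One forms the configuration spaces
\[
F_n(X)=\{(x_1,\dots,x_n)\in X^n\mid x_i\neq x_j\text{ for }i\neq j\},\qquad B_n(X)=F_n(X)/\Sym_n,
\]
and defines the \emph{$n$-braid group} by $\B_n(X)=\pi_1(B_n(X))$. The covering $F_n(X)\to B_n(X)$ gives the \emph{induced permutation} $\rho:\B_n(X)\to\Sym_n$. These groups are classical when $X$ is a surface \cite{Bir}, and their study on graphs goes back to Ghrist \cite{Gh} and Abrams \cite{Ab}.

Braid groups are known to detect some kinds of embeddability. By work of Kim, Ko and Park \cite{KKP,KP}, a graph $\Gamma$ is planar exactly when $H_1(\B_n(\Gamma))$ has no torsion. An and Park \cite{AP} treated all finite connected simplicial complexes $X$ other than $S^2$ and $\mathbb{R}P^2$. They showed that $X$ embeds into a circle, into some surface, or into the plane if and only if, for all $n$, the group $\B_n(X)$ is abelian, is torsion-free, or has torsion-free abelianization, respectively. Later work has described the kernel of the strand map \cite{An1} and has found torsion of every order in the higher homology of graph braid groups \cite{An2}.

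These criteria separate genus zero from positive genus, and finite genus from non-embeddability. They do not tell whether $X$ embeds into the torus, or into any other prescribed non-planar surface. Our main theorem answers this question for every surface. We say that $\rho$ \emph{lifts to $\B_n(\Sigma)$} if there is a homomorphism $\varphi:\B_n(X)\to\B_n(\Sigma)$ with $\rho\circ\varphi=\rho$. An embedding $X\to\Sigma$ clearly induces such a lift.

\begin{thm}\label{thm:main}
For every compact connected surface $\Sigma$, orientable or not and with or without boundary, there is an integer $N(\Sigma)$ with the following property. If $n\ge N(\Sigma)$ and $X$ is any finite connected simplicial complex, then
\[
X\text{ embeds into }\Sigma\quad\Longleftrightarrow\quad \rho:\B_n(X)\to\Sym_n\text{ lifts to }\B_n(\Sigma).
\]
\end{thm}

A single value of $n$ is enough, and the lift is not assumed to be injective or to be related to any map $X\to\Sigma$. Unlike the criteria of \cite{AP}, this one uses $\rho$ as well as the abstract group. The obstructions found there are obstructions to lifting $\rho$: a subgroup mapped isomorphically onto $\Sym_n$ prevents a lift to any torsion-free group, and an odd braid of finite order in homology prevents a lift to Artin's group.

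\begin{cor}\label{cor:genus}
Suppose that for infinitely many $n$ there is a homomorphism $\B_n(X)\to\B_n(Y)$ commuting with $\rho$. Then $X$ embeds into every surface into which $Y$ embeds. In particular, the pairs $(\B_n(X),\rho)$ determine the orientable and the non-orientable genus of $X$.
\end{cor}

For the disk, the homological obstruction just mentioned works for every $n\ge2$. One might therefore expect some fixed number of strands to work for all surfaces. This is false. From now on $N(\Sigma)$ denotes the least positive integer for which Theorem~\ref{thm:main} holds.

\begin{thm}\label{thm:strands}
The number of strands in Theorem~\ref{thm:main} obeys the following bounds.
\begin{enumerate}
\item If $X$ is a graph with first Betti number $\beta$, then the equivalence holds for all $\Sigma$ as soon as $n\ge13\beta$. For every $n$, there are a graph with $\beta=8n$ and a surface for which it fails with $n$ strands.
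\item If $\Sigma$ has Euler genus $g$, then $N(\Sigma)\le g^{2+o(1)}$ as $g\to\infty$. If $\Sigma$ is orientable, then $N(\Sigma)>g/4$.
\end{enumerate}
\end{thm}

The order of growth in (1) is thus optimal. We do not determine the order of $N(\Sigma)$; see Remark~\ref{rmk:open}. The upper bound in (2) uses the recent estimate of Houdaigoui and Kawarabayashi \cite{HK} for excluded minors, which is not needed for anything else.

If $\Sigma\neq S^2,\mathbb{R}P^2$, then $B_n(\Sigma)$ is aspherical, and a lift exists exactly when there is an $\Sym_n$-equivariant map $F_n(X)\to F_n(\Sigma)$. So Theorem~\ref{thm:main} is also a many-point version of the van Kampen--Hanani--Tutte planarity criterion. The direct analogue of that criterion, in terms of parities of crossings, fails in genus $4$ by Fulek and Kyn\v{c}l \cite{FK}. Obstructions coming from $F_n(X)$ were considered for Euclidean targets in \cite{Kr,AK}, and Dubois \cite{Du} has bounded the obstructions to embedding a graph in a prescribed homotopy class.

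The proof lets $\B_n(X)$ act on the $n$-punctured surface through the lift. Braids moving in disjoint parts of $X$ commute. We show that their images then occupy disjoint connected subsurfaces, and we draw $X$ inside these subsurfaces. The use of canonical reduction systems to study homomorphisms of braid groups follows earlier work such as that of Castel \cite{Cas}, and our symmetry argument is in the spirit of Kordek and Margalit \cite{KM}.

Section~2 fixes notation and states the facts we need about mapping class groups. Section~3 constructs the subsurfaces. Section~4 deals with graphs, and Section~5 with complexes of higher dimension. Section~6 constructs lifts for graphs that do not embed. The theorems above are deduced in Section~7.

\section{Braid groups on complexes and surfaces}

A \emph{complex} is a finite connected simplicial complex of dimension at least $1$, and a \emph{surface} is compact and connected. We work in the piecewise linear category and subdivide freely. For a surface $\Sigma$, let $\overline\Sigma$ be the closed surface obtained by capping off its boundary. The \emph{Euler genus} of $\Sigma$ is $\dim H_1(\overline\Sigma;\Z_2)$, which is twice the genus in the orientable case. As in \cite{AP}, $S_0$ is a disk with an interval attached by one end at its center.

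\subsection{Local subgroups}
The existence of a lift $\varphi$ does not depend on the basepoints, since $B_n(X)$ and $B_n(\Sigma)$ are connected and $\rho:\B_n(\Sigma)\to\Sym_n$ is onto. We may therefore choose the base configuration $*_n\subset X$ as we like. The labelling identifies it with the base configuration $P\subset\Sigma$.

For a connected subcomplex $Y\subset X$, let $\B(Y)\subset\B_n(X)$ be the subgroup of braids in which the points of $*_n\cap Y$ move inside $Y$ and all other points stand still. Then $\B(Y)\subset\B(Y')$ if $Y\subset Y'$, and $\B(Y)$ commutes with $\B(Y')$ if $Y\cap Y'=\emptyset$. If $Y$ contains a tripod, then $\rho(\B(Y))$ is the full symmetric group on $*_n\cap Y$.

\subsection{Mapping class groups}\label{sec:mcg}
Let $\Sigma$ be closed, let $n\ge6$, and give $S=\Sigma\setminus P$ a complete hyperbolic metric of finite area. A \emph{curve} in $S$ means a simple closed geodesic. The mapping class group $\Mod(S)$, in which we allow all homeomorphisms, acts on the set of curves. If $\sigma$ is a family of disjoint curves, we regard each component $C$ of $S\setminus\sigma$ as a punctured surface. A mapping class preserving $\sigma$ and $C$ has a restriction in $\Mod(C)$.

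Isotopy extension gives a homomorphism $\B_n(\Sigma)\to\Mod(S)$, through which we let braids act. A braid is represented by a homeomorphism of $\Sigma$ that is isotopic to the identity and permutes $P$ according to $\rho$.

Call a group \emph{finite-by-cyclic} if it has a finite normal subgroup with cyclic quotient. We use the following standard results.

\begin{thm}\label{thm:mcg}
Each subgroup $G\subset\Mod(S)$ has a canonical reduction system $\sigma(G)$, a finite and possibly empty family of disjoint curves, such that:
\begin{enumerate}
\item $\sigma(fGf^{-1})=f(\sigma(G))$ for all $f\in\Mod(S)$;
\item if $G$ preserves a component $C$ of $S\setminus\sigma(G)$, then its image in $\Mod(C)$ is finite or contains a pseudo-Anosov element.
\end{enumerate}
Moreover, for any component $C$ of the complement of a family of disjoint curves:
\begin{enumerate}
\setcounter{enumi}{2}
\item if $f\in\Mod(S)$ restricts to a pseudo-Anosov element on $C$, then no curve meeting $C$ has a finite $f$-orbit;
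\item the centralizer of a pseudo-Anosov element of $\Mod(C)$ is finite-by-cyclic, and each of its elements is pseudo-Anosov or of finite order;
\item a finite subgroup of $\Mod(C)$ fixing a puncture is cyclic or dihedral.
\end{enumerate}
\end{thm}

Parts (1) and (2) are due to Ivanov \cite[Chapter~7]{Iv}, extending \cite{BLM}. For (3) and (4) see \cite{Iv,Mc}. Part (5) follows from Nielsen realization \cite{Ke}, because a finite group of isometries fixing a cusp acts faithfully on a horocycle. These results are usually stated for orientable surfaces, and the general case follows by passing to the orientation double cover. Indeed, the deck involution commutes with the orientation-preserving lifts of the elements of $G$. It therefore preserves their canonical reduction system, which descends to $S$.

\section{Supports of full subgroups}

In this section $\Sigma$ is closed, and $P$ and $S$ are as in \S\ref{sec:mcg}.

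\subsection{Symmetric pieces}
Homeomorphisms isotopic to the identity can permute pieces of $\Sigma$ arbitrarily only if those pieces lie in disks.

\begin{lem}\label{lem:symmetric}
Let $\sigma$ be a finite family of disjoint simple closed curves in $\Sigma$. Let $H$ be a group of homeomorphisms of $\Sigma$ that preserve $\sigma$ and are isotopic to the identity. Suppose $H$ permutes $m\ge4$ distinct components $C_1,\dots,C_m$ of $\Sigma\setminus\sigma$ as the full symmetric group. Then there are pairwise disjoint open disks $D_i\supset C_i$, each bounded by a member of $\sigma$, which $H$ permutes in the same way.
\end{lem}
\begin{proof}
Discarding the one-sided members of $\sigma$ does not merge any two components, so we may assume that all members are two-sided. Let $\Lambda$ be the dual graph of $\sigma$, and let $v_i$ be the vertex corresponding to $C_i$. The surjection $H_1(\Sigma;\Z_2)\to H_1(\Lambda;\Z_2)$ is $H$-equivariant, and $H$ acts trivially on its source. Hence $H$ preserves every embedded cycle of $\Lambda$. A cycle through one $v_i$ would pass through all of them, and $H$ would permute them dihedrally. This is impossible for $m\ge4$. So every edge at $v_i$ separates $\Lambda$.

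Collapse all non-separating edges of $\Lambda$. The result is a finite tree in which the $v_i$ remain distinct vertices. Its center $o$, a vertex or the midpoint of an edge, is fixed by $H$. Thus the $v_i$ differ from $o$ and are all at the same distance from it. The first edge on the path from $v_i$ to $o$ corresponds to a separating curve $c_i$. Let $D_i$ be the component of $\Sigma\setminus c_i$ containing $C_i$. The $D_i$ are pairwise disjoint and are permuted by $H$.

Every cycle in $D_i$ is homologous in $\Sigma$ to its image in another $D_j$. So the mod $2$ intersection form of $D_i$ vanishes. Since $D_i$ has a single boundary curve, it is a disk.
\end{proof}

We apply this lemma to groups of braids preserving a family $\sigma$ of disjoint curves in $S$. In that case $H$ consists of all the representing homeomorphisms that preserve $\sigma$.

\subsection{The support}
\begin{defn}
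A subgroup $G\subset\B_n(\Sigma)$ is \emph{full on $A\subset P$} if $\#A\ge6$ and $\rho(G)$ is the group of all permutations of $P$ that fix $P\setminus A$ pointwise.
\end{defn}

We write $\sigma(G)$ for the canonical reduction system of the image of $G$ in $\Mod(S)$.

\begin{prop}\label{prop:support}
Let $G$ be full on $A$.
\begin{enumerate}
\item One component $C(G)$ of $S\setminus\sigma(G)$ has all points of $A$ among its punctures.
\item Some element of $G$ restricts to a pseudo-Anosov element on $C(G)$.
\item Every braid commuting with $G$ preserves $\sigma(G)$ and $C(G)$, and its restriction to $C(G)$ has finite order.
\end{enumerate}
\end{prop}
\begin{proof}
The components of $\Sigma\setminus\sigma(G)$ cut $A$ into a partition that is invariant under all permutations of $A$. If (1) fails, this is the partition into singletons. Lemma~\ref{lem:symmetric} then gives disjoint disks $D_p\ni p$ for $p\in A$, permuted transitively by $G$. The points of $P\setminus A$ are fixed by $G$, so none of them lies in these disks. Thus a curve of $\sigma(G)$ bounds a once-punctured disk, which is impossible for a geodesic. This proves (1).

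Put $C=C(G)$, and let $G_C$ be the image of $G$ in $\Mod(C)$. We claim that $G_C$ is not finite-by-cyclic. If it were, the stabilizer in $G_C$ of a puncture $p\in A$ would be solvable by Theorem~\ref{thm:mcg}~(5). But this stabilizer maps onto the symmetric group of $A\setminus\{p\}$, a set with at least five elements. In particular $G_C$ is infinite, and (2) follows from Theorem~\ref{thm:mcg}~(2).

A braid $f$ commuting with $G$ preserves $\sigma(G)$ and $A$, hence also $C$. By (2) and Theorem~\ref{thm:mcg}~(4), its restriction to $C$ is pseudo-Anosov or of finite order. In the first case $G_C$ would lie in the centralizer of a pseudo-Anosov element, contrary to the claim.
\end{proof}

We call $C(G)$ the \emph{support} of $G$. The set $C(G)\cup A$ is open and connected in $\Sigma$, so any two points of $A$ are joined by an arc with interior in $C(G)$.

\begin{cor}\label{cor:disjoint}
Let $G$ and $G'$ be full on $A$ and $A'$, respectively.
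\begin{enumerate}
\item If $G$ and $G'$ commute, then $C(G)\cap C(G')=\emptyset$.
\item If $G\subset G'$, then $C(G)\subset C(G')$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $f\in G$ that is pseudo-Anosov on $C(G)$. In both cases $f$ preserves the finite family $\sigma(G')$. By Theorem~\ref{thm:mcg}~(3), no curve of $\sigma(G')$ meets $C(G)$, so $C(G)$ lies in one component of $S\setminus\sigma(G')$. In case (2) this component is $C(G')$, because $A\subset A'$.

In case (1), if the supports meet, then $C(G)\subset C(G')$, and they are equal by symmetry. But $f$ has finite order on $C(G')$ by Proposition~\ref{prop:support}~(3), a contradiction.
\end{proof}

\section{Graphs and minors}

A graph $\Gamma$, not necessarily connected, is a \emph{minor} of $X$ if it can be obtained from a graph contained in $X$ by contracting disjoint trees. Collapsing a tree in a surface does not change the surface, so embeddability into $\Sigma$ passes to minors.

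\begin{prop}\label{prop:minor}
Let $\Gamma$ be a minor of $X$ with $V$ vertices and $E$ edges, without loops or multiple edges, and with all valencies at least $3$. Let $\Sigma$ be a closed surface and let $n\ge5V+E$. If $\rho:\B_n(X)\to\Sym_n$ lifts to $\B_n(\Sigma)$, then $\Gamma$ embeds into $\Sigma$.
\end{prop}
\begin{proof}
Represent the vertices $u$ of $\Gamma$ by disjoint trees $T_u\subset X$, and the edges $e$ by arcs joining these trees. Enlarge $T_u$ by a short initial segment of each incident arc, so that it contains a tripod. Choose the base configuration to consist of the midpoint $q_e$ of every arc and a set $A_u\subset T_u$ of at least five points for every $u$.

For an edge $e$ at $u$, let $T_{u,e}$ be the union of $T_u$ and the half of $e$ from $T_u$ to $q_e$. If $\varphi$ is a lift, then
\[
G_{u,e}=\varphi(\B(T_{u,e}))
\]
is full on $A_u\cup\{q_e\}$. Fix $p_u\in A_u$, and choose an arc $\alpha_{u,e}\subset\Sigma$ from $p_u$ to $q_e$ with interior in $C(G_{u,e})$. If $u\ne v$ and $e\ne e'$, then $T_{u,e}$ and $T_{v,e'}$ are disjoint, so the corresponding groups commute. Corollary~\ref{cor:disjoint} gives
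\begin{equation}\label{eq:arcs}
\alpha_{u,e}\cap\alpha_{v,e'}=\emptyset\qquad\text{whenever }u\ne v\text{ and }e\ne e'.
\end{equation}

We now extract an embedding from these arcs, as in Sinden's argument for string graphs \cite{Si}. Orient each edge $e$, say from $u$ to $v$. Let $x_e$ be the first point of $\alpha_{u,e}$ that lies on $\alpha_{v,e}$. It exists because both arcs end at $q_e$, and it is not $p_u$. By \eqref{eq:arcs}, no third arc passes through $x_e$. Hence a short segment $s_e$ of $\alpha_{u,e}$ ending at $x_e$ meets the other arcs only in $x_e$. Shorten $\alpha_{u,e}$ so that it stops where $s_e$ begins, and leave $\alpha_{v,e}$ unchanged.

After doing this for every edge, let $K_u$ be the union of the resulting arcs that start at $p_u$. The $K_u$ are connected graphs in $\Sigma$. They are pairwise disjoint by \eqref{eq:arcs} and the choice of the $x_e$. The segments $s_e$ join them according to the edges of $\Gamma$, and the interiors of these segments are disjoint from one another and from all $K_u$. Replacing each $K_u$ by a spanning tree and collapsing these trees gives an embedding of $\Gamma$ into $\Sigma$.
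\end{proof}

An \emph{excluded minor} for a closed surface $\Sigma$ is a graph that does not embed into $\Sigma$, although all its proper minors do. Every graph that does not embed has such a minor. An excluded minor has no loops, multiple edges or vertices of valency at most $2$, since these do not affect embeddability. So Proposition~\ref{prop:minor} applies to it.

\begin{thm}\label{thm:excluded}
Let $\Sigma$ be a closed surface of Euler genus $g$.
\begin{enumerate}
\item \cite{RS} There are only finitely many excluded minors for $\Sigma$.
\item \cite[Theorem~1.3]{HK} Each of them has at most $g^{2+o(1)}$ vertices.
\end{enumerate}
\end{thm}

\section{Complexes of higher dimension}

Three things remain to be handled in higher dimension: copies of $S_0$, the passage from the graphs in $X$ to $X$ itself, and closed surfaces.

\subsection{The complex $S_0$}
\begin{lem}\label{lem:S0}
If $X$ contains $S_0$ and $n\ge6$, then $\rho:\B_n(X)\to\Sym_n$ does not lift to $\B_n(\Sigma)$ for any closed surface $\Sigma$.
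\end{lem}
\begin{proof}
Put all base points in the disk $D\subset S_0$. As observed in \cite[\S4]{AP}, the group $\B(D)$ is finite. Indeed, the square of an Artin generator is conjugate to a braid in which one point circles another point placed at the center of $D$. This braid becomes trivial once the second point is moved up the interval. So $\B(D)$ is a quotient of $\Sym_n$.

The image of $\B(D)$ under a lift would be finite and full on $P$. This contradicts Proposition~\ref{prop:support}~(2).
\end{proof}

\subsection{Reduction to graphs}
Results of the following kind are known; Mohar \cite{Mo} compares the genus of a $2$-complex with that of the graphs of its barycentric subdivisions. We prove the form we need.

\begin{lem}\label{lem:graphs}
Let $\Sigma$ be a closed surface. Suppose that $X$ does not contain $S_0$, is not a closed surface, and that every graph contained in $X$ embeds into $\Sigma$. Then $X$ embeds into $\Sigma$.
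\end{lem}
\begin{proof}
Since $X$ does not contain $S_0$, the link of each vertex is a circle or a disjoint union of arcs and points. Hence $X$ is obtained from a graph $\Lambda$ and disjoint surfaces $M_1,\dots,M_r$ by gluing finitely many \emph{marked points} of the $\partial M_j$ to vertices of $\Lambda$. Here $\Lambda$ may be disconnected or empty. Each $M_j$ has nonempty boundary, because $X$ is connected and is not a closed surface. Write $M_j$ as a disk $\Delta_j$ with bands attached, the marked points lying on $\partial\Delta_j$ away from the bands.

Let $g$ be the Euler genus of $\Sigma$. Let $\Gamma\subset X$ be the graph consisting of
\begin{itemize}
\item the graph $\Lambda$;
\item $g+2$ parallel core arcs in each band;
\item $2g+2$ concentric circles in the interior of each $\Delta_j$;
\item radial \emph{spokes} from the innermost circle to the marked points and to the ends of the core arcs.
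\end{itemize}
We may assume that each $\Delta_j$ has a spoke, since otherwise $X$ is a disk. Fix an embedding of $\Gamma$ into $\Sigma$. All intersection numbers below are taken mod $2$.

We first recover the disks. Group the circles of $\Delta_j$ into $g+1$ consecutive pairs, and consider one pair, with inner circle $c$. Call $c$ \emph{good} if it is two-sided in $\Sigma$ and all spokes going outward from $c$ leave it on the same side. Suppose $c$ is not good. Then the subgraph formed by the pair and the spoke segments between them carries a nonzero intersection form. Indeed, either $c\cdot c=1$, or two spokes leaving on opposite sides lie on a cycle having intersection number $1$ with $c$. The $g+1$ subgraphs are disjoint and the form of $\Sigma$ has rank $g$, so some circle $c_j$ is good.

For each $j$, delete all other circles and the parts of the spokes inside $c_j$. Let $W_0$ be a regular neighborhood in $\Sigma$ of the remaining connected graph. Each $c_j$ is parallel to a boundary component of $W_0$, on the side without spokes. Cap off these components to obtain a surface $W$, in which $c_j$ bounds a disk $\Delta_j'$. The intersection form of $W$ has rank at most $g$.

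Next we recover the bands. Fix a band of $M_j$, and put $t=1$ if it is twisted and $t=0$ otherwise. Each of its core arcs, together with two spokes, closes up through $\Delta_j'$ to a loop in $W$. Two such loops have intersection number $t$, because their ends alternate on $c_j$ exactly when $t=1$. Call a core arc \emph{correct} if its loop has self-intersection number $t$. The Gram matrix of the incorrect loops is the identity if $t=0$, and the all-ones matrix minus the identity if $t=1$. In either case its rank is at least its size minus one. So at most $g+1$ core arcs are incorrect, and some core arc is correct.

Thicken one correct arc from each band, along with its two spokes, and discard the others. Together with $\Delta'_j$, the thickened arcs form a copy of $M_j$ in $W$. Its marked points are joined to $\Lambda$ by the remaining spokes. These spokes form a forest, and collapsing it gives an embedding of $X$ into $W$.

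Since $X$ is not a closed surface, it misses an open disk in $W$. The complement of that disk has nonempty boundary and has the same Euler genus and orientability as $W_0$. It therefore embeds into $W_0\subset\Sigma$.
\end{proof}

\subsection{Closed surfaces}
\begin{lem}\label{lem:closed}
Let $X$ be a closed surface, triangulated with $V\ge24$ vertices and $E$ edges, and let $n\ge8(E+3)$. If $\rho:\B_n(X)\to\Sym_n$ lifts to $\B_n(\Sigma)$ for a closed surface $\Sigma$, then $\Sigma$ is homeomorphic to $X$.
\end{lem}
\begin{proof}
Apply the construction in the proof of Proposition~\ref{prop:minor} to the $1$-skeleton $\Gamma$ of $X$. Take the $T_u$ to be small stars, and choose the sets $A_u$ with sizes differing by at most one. We obtain an embedding of $\Gamma$ into $\Sigma$. We claim that the boundary of each triangle $\tau$ is null-homotopic in $\Sigma$.

Let $D_1\subset X$ be a small regular neighborhood of the union of $\tau$ and all $T_{u,e}$ with $u\in\tau$. It is a disk, and the number $m$ of base points in it satisfies
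\[
m\le3(n/V+1)+E\le n/4.
\]
The group $G_1=\varphi(\B(D_1))$ is full on $A=*_n\cap D_1$, and it contains every $G_{u,e}$ with $u\in\tau$. By Corollary~\ref{cor:disjoint}~(2), all arcs $\alpha_{u,e}$ with $u\in\tau$ lie in $C(G_1)\cup A$. It is therefore enough to show that this set lies in a disk of $\Sigma$.

Move the other base points within $X\setminus D_1$ until three further disjoint disks $D_2,D_3,D_4$ contain $m$ points each. Changing the basepoint along this path does not change $\B(D_1)$, and we use it to regard all four groups $\B(D_i)$ as subgroups of $\B_n(X)$. They commute with one another. Any permutation of the four disks is realized by an isotopy of $X$ that returns the configuration to itself. Hence any permutation of the four subgroups is realized by conjugation in $\B_n(X)$.

By Corollary~\ref{cor:disjoint}~(1), the supports of the groups $G_i=\varphi(\B(D_i))$ are pairwise disjoint. Their boundary curves thus form a family $\sigma$ of disjoint curves, and each support is a component of $S\setminus\sigma$. By Theorem~\ref{thm:mcg}~(1), the images under $\varphi$ of the conjugating braids preserve $\sigma$ and permute the four supports arbitrarily. Lemma~\ref{lem:symmetric} now provides the required disk, and the claim follows.

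So each $\partial\tau$ bounds a disk $\Delta_\tau\subset\Sigma$. As in any triangulation of a closed surface, $\Gamma\setminus\partial\tau$ is connected, so it lies either inside or outside $\Delta_\tau$. If it lies outside for every $\tau$, then the interiors of the $\Delta_\tau$ are distinct components of $\Sigma\setminus\Gamma$. The embedding of $\Gamma$ then extends to an embedding of $X$, which must be a homeomorphism onto $\Sigma$.

Otherwise $\Gamma$ is planar. Then $3V-3\chi(X)=E\le3V-6$, so $X=S^2$. Place two points at the poles and $n-2$ points evenly on the equator. Rotation through $2\pi/(n-2)$ gives a braid of finite order, since $\pi_1(SO(3))$ is finite. Its image in $\B_n(\Sigma)$ has finite order divisible by $n-2$, the order of its permutation.

The group $\B_n(\Sigma)$ is torsion-free unless $\Sigma$ is $S^2$ or $\mathbb{R}P^2$ \cite{VB}. The order of a torsion element of $\B_n(\mathbb{R}P^2)$ divides $4n$ or $4(n-1)$ \cite{GG}. Since $n>10$, neither number is divisible by $n-2$. Hence $\Sigma=S^2$.
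\end{proof}

\section{Chains of Kuratowski graphs}

Let $\Gamma_k$ be the graph with vertices $w_0,\dots,w_k$ and $k$ disjoint tripods, in which each of the three leaves of the $j$-th tripod is joined to both $w_{j-1}$ and $w_j$. It is a chain of $k$ copies of $K_{3,3}$, and its first Betti number is $4k$. The genus of a graph is the sum of the genera of its blocks \cite{BHKY}, so $\Gamma_k$ has genus $k$.

With few strands, the braid group sees only about half of this genus. The reason is that a point passing through $w_j$ has a well-defined rank in the configuration, counted from the left. We can send it along a route that depends on its rank.

\begin{prop}\label{prop:chain}
Let $h,n\ge1$. Then $\rho:\B_n(\Gamma_{2h})\to\Sym_n$ lifts to $\B_n(\Sigma)$ for every orientable surface $\Sigma$ of genus at least $h+n-1$.
\end{prop}
\begin{proof}
Put $k=2h$. The space $B_n(\Gamma_k)$ deformation retracts onto a compact subspace $K$; see \cite[\S2]{AP}. Choose open stars $U_j$ of the $w_j$ with disjoint closures, so small that each configuration in $K$ has at most one point in each $\overline{U_j}$. The complement $Y$ of these stars consists of trees $Y_1,\dots,Y_k$. The pieces of $\Gamma_k$ are linearly ordered as
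\[
U_0,\ Y_1,\ U_1,\ \dots,\ Y_k,\ U_k.
\]

It suffices to construct continuous maps $f_1,\dots,f_n:\Gamma_k\to\Sigma$ such that
\begin{enumerate}
\item[(a)] all $f_s$ restrict to the same embedding of $Y$;
\item[(b)] $f_s(U_j)\cap f_s(Y)=\emptyset$ for all $s$ and $j$;
\item[(c)] $f_s(U_i)\cap f_t(U_j)=\emptyset$ whenever $i<j$ and $s<t$.
\end{enumerate}
To see this, consider a configuration in $K$. If one of its points $x$ lies in $\overline{U_j}$, define the \emph{rank} of $x$ to be one plus the number of other points in the pieces preceding $U_j$. The rank is locally constant while $x$ stays in $\overline{U_j}$, because no other point can pass it. Send a point $x\in U_j$ of rank $s$ to $f_s(x)$, and a point $x\in Y$ to $f_1(x)$. This rule is continuous by (a). Points in $U_i$ and $U_j$ with $i<j$ have ranks $s<t$, so (a)--(c) show that distinct points have distinct images. We obtain a map $K\to B_n(\Sigma)$ covered by an $\Sym_n$-equivariant map of ordered configurations, and hence a lift of $\rho$.

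To construct the $f_s$, stand a closed orientable surface of genus $h$ upright in $\mathbb{R}^3$ in the usual way, with its holes one above another. Arrange that the height function $z$ has a minimum at height $0$, saddles at heights $1,\dots,k$, and a maximum at height $k+2$. Let $\lambda$ be the outer outline, a circle through the minimum and the maximum. For $0\le j\le k$, put $L_j=\{z=j+\frac12\}$. If $j$ is even, $L_j$ is a circle meeting $\lambda$ twice. If $j$ is odd, it consists of two circles, each meeting $\lambda$ once.

Take a small disk around the $j$-th saddle. Its boundary contains four points $d,u,d',u'$, in this cyclic order, with $d,d'$ below the saddle and $u,u'$ above it. Join $d,d'$ down to $L_{j-1}$ and $u,u'$ up to $L_j$ by monotone arcs that avoid $\lambda$ and the interior of the disk. Inside the disk, draw the $j$-th tripod, and join its three leaves to
\[
\{d,u\},\qquad\{u,d'\},\qquad\{d',u'\},
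\]
respectively, by six arcs that meet only at their ends. The tripod and initial segments of these six arcs form an embedded copy of $Y_j$. Here the arcs towards $d,d'$ represent the edges towards $w_{j-1}$, and the arcs towards $u,u'$ represent the edges towards $w_j$.

Next choose thin open annular neighborhoods $R_1,\dots,R_n$ of $\lambda$, with $\overline{R_s}\subset R_{s+1}$ and with boundaries parallel to $\lambda$. We take them so thin that $\overline{R_n}$ misses all the disks and monotone arcs above. For each $j$ and $s$, the set $L_j\setminus R_s$ consists of two arcs. The set $\partial R_s\cap\{z\ge j+\frac12\}$ consists of two arcs passing over the top, with the same four endpoints.

Join the two circles of $\partial R_s$ by an arc $J_s$ above height $k+1$, as follows. The arc $J_1$ runs across $R_1$. For $s\ge2$, attach an orientable handle with one foot in each component of $R_s\setminus\overline{R_{s-1}}$, and let $J_s$ run through this handle, avoiding $\overline{R_{s-1}}$. The new surface has genus $h+n-1$, and in it the sets
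\[
W_j^s=(L_j\setminus R_s)\ \cup\ \left(\partial R_s\cap\{z\ge j+\tfrac12\}\right)\ \cup\ J_s
\]
are connected. Moreover,
\begin{equation}\label{eq:W}
W_i^s\cap W_j^t=\emptyset\qquad\text{for }i<j\text{ and }s<t.
\end{equation}
Indeed, $W_j^t$ lies above $L_i$. The set $L_j\setminus R_t$ misses $\partial R_s\subset R_t$ and lies below $J_s$. Finally, the sets $\partial R_s\cup J_s$ for different $s$ are disjoint.

Now define $f_s$ on each branch of the star $U_j$, starting at its end in $Y$. Follow the rest of the corresponding arc in the saddle disk, then the monotone arc to $L_j$, and then a path in $W_j^s$ to a common point $f_s(w_j)\in W_j^s$. Conditions (a) and (b) are clear. The first two portions of these paths lie outside $\overline{R_n}$, are disjoint for different $j$, and meet no level $L_i$ with $i\neq j$. Together with \eqref{eq:W}, this gives (c).

The images of the $f_s$ miss an open disk, in which further handles and boundary components can be added. This proves the proposition for all the stated $\Sigma$.
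\end{proof}

\section{Applications -- Embeddability and the number of strands}

\subsection{Embeddability into a given surface}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the implication from right to left needs proof. Let $g$ be the Euler genus of $\Sigma$. Every closed surface of Euler genus at most $g$ has a triangulation with at least $24$ vertices and $O(g+1)$ edges; fix one for each. Let $N\ge6$ be large enough that
\begin{itemize}
\item $N\ge5V+E$ for every excluded minor for $\overline\Sigma$ with $V$ vertices and $E$ edges;
\item $N\ge8(E+3)$ for each of the fixed triangulations, where $E$ is its number of edges.
\end{itemize}
Such an $N$ exists by Theorem~\ref{thm:excluded}~(1).

Suppose that $n\ge N$ and that $\rho$ lifts to $\B_n(\Sigma)$. Then it also lifts to $\B_n(\overline\Sigma)$. By Lemma~\ref{lem:S0}, $X$ does not contain $S_0$. By Proposition~\ref{prop:minor}, no excluded minor for $\overline\Sigma$ is a minor of $X$. Hence every graph contained in $X$ embeds into $\overline\Sigma$.

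If $X$ is not a closed surface, Lemma~\ref{lem:graphs} embeds it into $\overline\Sigma$. The image misses an open disk, and the complement of that disk embeds into $\Sigma$.

If $X$ is a closed surface, apply Lemma~\ref{lem:graphs} to the complement of an open disk in $X$. This shows that $X$ has Euler genus at most $g$, so $X\cong\overline\Sigma$ by Lemma~\ref{lem:closed}. If $\Sigma$ had boundary, it would also embed into the closed surface obtained by adding a handle to $\overline\Sigma$. The same lemma would make $X$ homeomorphic to that surface too, which is absurd. Hence $X\cong\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
If $Y$ embeds into $\Sigma$, choose one of the given values of $n$ with $n\ge N(\Sigma)$. The composition $\B_n(X)\to\B_n(Y)\to\B_n(\Sigma)$ is a lift of $\rho$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The number of strands}
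\begin{proof}[Proof of Theorem~\ref{thm:strands}]
(1) Suppose that the graph $X$ does not embed into $\Sigma$. Then it does not embed into $\overline\Sigma$, so some excluded minor for $\overline\Sigma$ is a minor of $X$. Let this minor have $V$ vertices and $E$ edges. Then $2E\ge3V$ and $E-V\le\beta$. Hence $V\le2\beta$ and $E\le3\beta$, so that $5V+E\le13\beta$. By Proposition~\ref{prop:minor}, there is no lift for $n\ge13\beta$.

On the other hand, $\Gamma_{2n}$ has first Betti number $8n$ and genus $2n$. By Proposition~\ref{prop:chain}, its induced permutation on $n$ strands lifts to the braid group of the closed orientable surface of genus $2n-1$.

(2) An excluded minor for $\overline\Sigma$ embeds after one edge is deleted, so Euler's formula gives $E\le3V+3g+1$. By Theorem~\ref{thm:excluded}~(2), the integer $N$ in the proof of Theorem~\ref{thm:main} can be taken to be at most $g^{2+o(1)}$.

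Now let $\Sigma$ be orientable of genus $\gamma=g/2\ge1$; the lower bound is trivial for $\gamma=0$. Put $n=\lfloor(\gamma+1)/2\rfloor$ and $h=\gamma-n+1$. By Proposition~\ref{prop:chain}, the induced permutation of $\B_n(\Gamma_{2h})$ lifts to $\B_n(\Sigma)$. But $\Gamma_{2h}$ has genus $2h\ge\gamma+1$, so it does not embed into $\Sigma$. Therefore $N(\Sigma)>n\ge g/4$.
\end{proof}

\begin{rmk}\label{rmk:open}
The proof shows that $N(\Sigma)=O(M+g+1)$, where $M$ is the largest number of vertices of an excluded minor for $\overline\Sigma$. No superlinear lower bound for $M$ is known \cite{HK}. A linear upper bound for $M$ would show that $N(\Sigma)$ grows exactly linearly for orientable $\Sigma$. We have not proved this linear growth, and we do not know whether $N(\Sigma)$ is unbounded among non-orientable surfaces.
\end{rmk}

\end{document}
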